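\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EPP}{Erd\H{o}s-P\'osa property}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{0.85\textwidth}\em #2\end{minipage}\end{equation}}

\title{A short proof of the Erd\H{o}s-P\'osa characterization\\ for zero $A$-paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulmer, and also Thomas and Yoo, determined the Abelian groups for which
$A$-paths of weight zero have the \EPP. We give a short proof of their theorem
that treats all these groups at once. Apart from textbook facts, it uses only
the grid theorem and Wollan's theorem on non-zero $A$-paths. It needs no zero
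walls, no structure theorem for group-labelled graphs and no Menger-type theorem
for paths of prescribed weight.
\end{abstract}

\section{Introduction}
By Menger's theorem, the only obstacle to finding $k$ disjoint paths between two
vertex sets is a set of fewer than $k$ vertices that meets all such paths. A
class of paths has the \emph{\EPP} if it obeys an approximate form of this
duality: for some function $f$, called a \emph{hitting set function}, every graph
without $k$ disjoint paths from the class has a set of at most $f(k)$ vertices
that meets all paths from the class.

Gallai \cite{Gal61} established the property for $A$-paths, the non-trivial paths
that meet a given vertex set $A$ exactly in their ends. If the edges carry
weights from an Abelian group, it also holds for $A$-paths of non-zero weight, by
a theorem of Wollan \cite{Wol10}. For weight zero the answer depends on the
group. Bruhn, Heinlein and Joos \cite{BHJ18} proved that $A$-paths of length $0$
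modulo $m$ have the property for $m=2$ but not for composite $m>4$, and Bruhn and
Ulmer \cite{BU18} proved that they have it for $m=4$. The full answer is due to
Ulmer \cite{Ulm20} and to Thomas and Yoo \cite{TY23}.

\begin{restatable}{theorem}{mainThm}\label{mainThm}
For an Abelian group $\Gamma$, the zero $A$-paths have the \EPP\ precisely when
both of the following hold:
\begin{itemize}
\item $\Gamma$ is finite;
\item whenever $x,y\in\Gamma$ and $y\neq 0$, some integer $\ell$ satisfies
$2x+\ell y=0$.
\end{itemize}
\end{restatable}

In particular, $A$-paths of length $0$ modulo a prime have the \EPP.

The hard direction is sufficiency. Thomas and Yoo derive it for groups of odd
prime order from a structure theorem for group-labelled graphs, and they treat
the other groups separately. Ulmer finds a large wall and, following Thomassen
\cite{Tho88}, passes to a wall in which all subdivided edges are zero. If there
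are many non-zero paths between its branch vertices, he turns them into a linkage
for a subwall and disentangles this linkage from paths that lead to $A$. In the
remaining case both papers prove a Menger-type theorem for paths of a prescribed
weight. Kwon and Yoo \cite{KY26} generalize the finite case to arbitrary sets of
allowed weights, again using zero walls and tools from \cite{TY23}.

We keep the division into two cases and replace the main work in each of them. In
the first case we make no attempt to control the weights in the wall. We only use
a number of disjoint combs along its first row, with teeth that start in $A$, and
apply Wollan's theorem to each comb \emph{in the graph outside that comb}. Any
paths found in this way are already disjoint from everything needed to complete
them to zero $A$-paths. If we get hitting sets instead, we combine four of them by
rerouting a single path. This gives the next theorem, whose terms are defined in
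Section~\ref{secPre}. Roughly, a graph is robust if its zero $A$-paths can
neither be hit nor be separated by few vertices, and a set is balanced if the
weight of a path between two of its vertices is determined by the ends.

\begin{restatable}{theorem}{wallThm}\label{wallThm}
Let $\Gamma$ satisfy the conditions of Theorem~\ref{mainThm} and let $k\geq 1$.
There are integers $s$ and $\theta_0$ such that every $\theta_0$-robust graph $G$
contains
\begin{itemize}
\item $k$ disjoint zero $A$-paths, or
\item a set $X\subseteq V(G-A)$ with $|X|\leq s$ such that some maximal balanced
set of $G-A-X$ meets every zero $A$-path of $G-X$.
\end{itemize}
\end{restatable}

In the second case we do not use the wall at all. The weight of an $A$-path
through a balanced set is decided by its two end segments. We collect $2k$
suitable segments, one at a time, behind a separator of at most $4k$ vertices, and
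then join them by the ordinary theorem of Menger.

Beyond textbook facts we quote only Theorems~\ref{Wollan} and~\ref{grid}, both of
which are also used in \cite{Ulm20}. Everything else is proved here. Where a lemma
adapts a known argument, we say so.

\section{Preliminaries}\label{secPre}
Graphs are finite, and undefined notation is as in Diestel \cite{Die17}.

\subsection{Groups}
We fix an Abelian group $\Gamma$ and put $\Gamma_2=\{x\in\Gamma:2x=0\}$. If
$\Gamma$ is finite, $m$ denotes its order. In all our graphs each edge $e$ has a
weight $\gamma(e)\in\Gamma$. The \emph{weight} $\gamma(P)$ of a path $P$ is the
sum over its edges, and $P$ is \emph{zero} or \emph{non-zero} accordingly. A graph
called $G$ always comes with a set $A\subseteq V(G)$, and its subgraphs inherit
their part of $A$.

\subsection{Paths}
\begin{theorem}[Wollan \cite{Wol10}]\label{Wollan}
Let $N$ be a vertex set in a graph and let $n\geq 1$. Then there are $n$ disjoint
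non-zero $N$-paths, or a set of at most $50n^4$ vertices meets all non-zero
$N$-paths.
\end{theorem}

The following lemma isolates a calculation from the proof of the wall theorem
in~\cite{Ulm20}.

\begin{lemma}\label{reroute}
Let $N$ be a vertex set in a graph, and let $K_v$, $v\in N$, be disjoint connected
subgraphs with $v\in V(K_v)$. If there is a non-zero path with both ends in $N$,
then there is one that meets at most three of the $K_v$.
\end{lemma}

\begin{proof}
Among the non-zero paths with both ends in $N$, choose $P$ with the fewest edges
outside $\bigcup_v K_v$. Let $a,b$ be its ends, and suppose that $P$ meets $K_c$
and $K_d$ for distinct $c,d\in N\setminus\{a,b\}$. Take a path $Q_c\subseteq K_c$
from $c$ to $P$ and a path $Q_d\subseteq K_d$ from $d$ to $P$, meeting $P$ only in
their last vertices $c'$ and $d'$. We may assume that $a,c',d',b$ lie on $P$ in
this order. Both $aPc'$ and $d'Pb$ have an edge outside $\bigcup_v K_v$. By the
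choice of $P$, the paths
\[
P_1=aPd'\cup Q_d,\qquad P_2=Q_c\cup c'Pb,\qquad P_3=Q_c\cup c'Pd'\cup Q_d
\]
are therefore zero. But $\gamma(P)=\gamma(P_1)+\gamma(P_2)-\gamma(P_3)$, a
contradiction.
\end{proof}

A vertex set $M$ in a graph $H$ is \emph{balanced} if there is a map
$\varphi:M\to\Gamma_2$ such that every path in $H$ with distinct ends $u,v\in M$
has weight $\varphi(u)+\varphi(v)$. For example, if all $M$-paths are zero, then
$M$ is balanced with $\varphi=0$. The next lemma is a variant of Ulmer's lemma on
vertices with three paths to such a set \cite{Ulm20}; see also the treatment of
$3$-blocks in \cite{TY23}.

\begin{lemma}\label{twoNbrs}
If $M$ is a maximal balanced set of $H$, then every component of $H-M$ has at most
two neighbours in $M$.
\end{lemma}

\begin{proof}
Otherwise there are a vertex $u\notin M$ and three paths $P_1,P_2,P_3$ from $u$ to
$M$ that pairwise share only $u$. Adding an element of $\Gamma_2$ to the weights of
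all edges at a vertex affects only the paths that end there, so it does not change
which sets are balanced. We may thus assume that all paths with both ends in $M$
are zero. Then $\gamma(P_i)+\gamma(P_j)=0$ for $i\neq j$. Hence the three paths have
the same weight, and it lies in $\Gamma_2$. After adding it to all edges at $u$,
the $P_i$ are zero too.

As $N=M\cup\{u\}$ is not balanced, some path with both ends in $N$ is non-zero.
Apply Lemma~\ref{reroute} to the three paths $P_i-u$ and the remaining single
vertices of $N$. The non-zero path $P$ that we get must have $u$ as an end, so it
misses some $P_i-u$. Now $P\cup P_i$ is a non-zero path with both ends in $M$, a
contradiction.
\end{proof}

\subsection{Walls and Linkages}
For us, a \emph{wall} of size $h$ consists of $h$ disjoint paths $R_1,\ldots,R_h$,
the \emph{rows}, and $h$ disjoint paths $Q_1,\ldots,Q_h$, the \emph{columns}, such
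that each $R_i\cap Q_j$ is a non-empty path, each row meets the columns in the
order of their indices, and each column meets the rows in the order of their
indices. Walls in the usual sense have these properties. A group of consecutive
columns defines a \emph{strip}: the union of these columns and, from each row, the
shortest subpath that contains its intersections with them. Strips are connected,
and disjoint groups define disjoint strips.

A \emph{comb} in $G$ consists of a path $R$ in $G-A$, its \emph{spine}, and of
disjoint paths, its \emph{teeth}. Each tooth meets $A$ exactly in its first vertex,
and it meets $R$ in a path that contains its last vertex, called its \emph{tip}.
The comb is \emph{uniform} if all teeth have the same weight and all subpaths of
$R$ between tips are zero. A \emph{linkage} for the comb is a set of disjoint paths
in $G-A$, each joining two tips and having no inner vertex on the comb.

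The second condition of Theorem~\ref{mainThm} enters the sufficiency proof only
through the next lemma. The three patterns in its proof are the pure linkages of
Huynh, Joos and Wollan \cite{HJW19}, used as in \cite{Ulm20}.

\begin{lemma}\label{comb}
Let $\Gamma$ satisfy the conditions of Theorem~\ref{mainThm}. If a uniform comb in
$G$ has a linkage of $m(km)^3$ non-zero paths, then $G$ contains $k$ disjoint zero
$A$-paths.
\end{lemma}

\begin{proof}
Let $x$ be the weight of the teeth, and keep $(km)^3$ linkage paths of the same
weight $y\neq0$. Since $my=0$, there is an $\ell\in\{1,\ldots,m\}$ with
$2x+\ell y=0$. The ends of each linkage path bound an interval of the spine. Lying
entirely to the left of another interval is a partial order, and so is containment.
Applying Dilworth's theorem twice, we find paths $L_1,\ldots,L_{k\ell}$, ordered by
their left ends, whose intervals are pairwise disjoint, pairwise nested or pairwise
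crossing.

Cut this sequence into $k$ blocks of $\ell$ consecutive paths, and within each block
join consecutive paths along the spine. If the intervals are disjoint, join the
right end of $L_i$ to the left end of $L_{i+1}$. Otherwise all left ends precede all
right ends, and we alternately join two right ends and two left ends. No joining
segment has an end of any $L_i$ in its interior. We thus obtain $k$ disjoint paths
of weight $\ell y$. Extend each by the teeth at its two ends. Such a tooth meets the
spine in a path that contains no other tip, so it avoids the joining segments. The
result is $k$ disjoint $A$-paths of weight $2x+\ell y=0$.
\end{proof}

\subsection{Tangles}
A \emph{separation} of a graph $H$ is a pair $(C,D)$ of vertex sets with
$C\cup D=V(H)$ and no edge between $C\setminus D$ and $D\setminus C$. Its
\emph{order} is $|C\cap D|$. A \emph{tangle} of order $\theta$ is a set $\cT$ of
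separations of order less than $\theta$ that contains $(C,D)$ or $(D,C)$ for each
such separation, and in which no three members $(C_i,D_i)$, distinct or not,
satisfy $H[C_1]\cup H[C_2]\cup H[C_3]=H$. We use the grid theorem in the following
form.

\begin{theorem}[Robertson and Seymour \cite{RS91}]\label{grid}
For every $h$ there is an integer $g(h)\geq h$ with the following property. If $\cT$
is a tangle of order at least $g(h)$ in a graph $H$, then $H$ contains a wall of
size $h$ such that, for each $(C,D)\in\cT$ of order less than $h$, no row lies
in~$C$.
\end{theorem}

Call $G$ \emph{$\theta$-robust}, where $\theta\geq1$, if
\begin{enumerate}[(R1)]
\item every set of at most $3\theta$ vertices is avoided by some zero $A$-path, and
\item for every separation $(C,D)$ of $G-A$ of order less than $\theta$, at most one
of $G[A\cup C]$ and $G[A\cup D]$ contains a zero $A$-path.
\end{enumerate}
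The reduction to robust graphs is a standard step; compare Reed \cite{Ree99} and
Bruhn and Ulmer \cite{BU18}.

\begin{lemma}\label{reduction}
Suppose that every $\theta$-robust graph contains $k$ disjoint zero $A$-paths. Then
in every graph without $k$ disjoint zero $A$-paths, a set of at most
$(3\theta+2k)k^2$ vertices meets all zero $A$-paths.
\end{lemma}

\begin{proof}
Put $c=3\theta+2k$, and let $\nu<k$ be the maximum number of disjoint zero $A$-paths
in $G$. We show by induction on $\nu$ that $c\nu^2$ vertices suffice. This is clear
if $\nu=0$, and otherwise it is clear if (R1) fails. As $G$ is not $\theta$-robust,
we may assume that there are a separation $(C,D)$ of $G-A$ of order less than
$\theta$ and zero $A$-paths $P_C\subseteq G[A\cup C]$ and $P_D\subseteq G[A\cup D]$.

Obtain $G_1$ from $G[A\cup(C\setminus D)]$ by deleting the ends of $P_D$, and let
$\cP$ be a largest set of disjoint zero $A$-paths in $G_1$. Obtain $G_2$ from
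$G[A\cup(D\setminus C)]$ by deleting the ends of $P_C$ and of the paths in $\cP$.
The corresponding maxima $\nu_1,\nu_2$ satisfy $\nu_1,\nu_2<\nu$ and
$\nu_1+\nu_2\leq\nu$, and we have deleted at most $2\nu_1+4\leq 2k$ ends. A zero
$A$-path that avoids these ends and $C\cap D$ lies in $G_1$ or in $G_2$. By
induction, all zero $A$-paths are met by at most
$\theta+2k+c(\nu_1^2+\nu_2^2)\leq c+c(\nu-1)\nu\leq c\nu^2$ vertices.
\end{proof}

Let $G$ be $\theta$-robust, and let $Y\subseteq V(G-A)$ with $|Y|<\theta$. Directly
from the definition, $G-Y$ is $(\theta-|Y|)$-robust. No zero $A$-path is a single
edge, as we see by taking $C=\emptyset$ in (R2). So by (R1) some component of
$G-A-Y$ contains the interior of a zero $A$-path, and by (R2) only one does. We
denote this component by $\beta(Y)$.

The separations $(C,D)$ of $G-A$ of order less than $\theta$ for which $G[A\cup C]$
contains no zero $A$-path form a tangle $\cT$. Indeed, given three of them, some zero
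$A$-path avoids the three sets $C_i\cap D_i$, and its interior then lies outside
$C_1\cup C_2\cup C_3$.

From this tangle we get a wall whose columns start in $A$. Results of this kind are
known \cite{BU18,MSW17}, and the version we need has a quick proof.

\begin{lemma}\label{rooted}
Every $g(4h^2)$-robust graph $G$ contains a wall of size $h$ such that
\begin{enumerate}[\rm (i)]
\item the rows avoid $A$, and each column meets $A$ exactly in its first vertex;
\item for every $Y\subseteq V(G-A)$ with $|Y|<h$, each row that avoids $Y$ lies in
$\beta(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{grid} to $\cT$ to find a wall $W$ of size $4h^2$ in $G-A$. Let
$Y\subseteq V(G-A)$ with $|Y|<4h^2$. The separation with sides $V(G-A-\beta(Y))$ and
$V(\beta(Y))\cup Y$, in this order, belongs to $\cT$. So all rows of $W$ that avoid
$Y$ lie in $\beta(Y)$. There is such a row, and thus all columns of $W$ that avoid
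$Y$ lie in $\beta(Y)$ too.

Divide $W$ into $4h$ strips of $h$ columns, and let $N$ consist of one vertex from
each strip. A set $Z$ of fewer than $2h$ vertices of $G$ misses a strip and a zero
$A$-path. Both meet $\beta(Z\setminus A)$, so $Z$ does not separate $A$ from $N$. By
Menger's theorem there are $2h$ disjoint $A$-$N$-paths. Choose them with the fewest
edges outside the strips. Then they meet only the $2h$ strips in which they end: if
they met another strip, we could walk within it from its vertex in $N$ until we first
hit one of the paths, and divert that path, saving an edge outside the strips. Hence
some strip $S$ avoids all $2h$ paths.

Let $W_0\subseteq S$ be the wall of size $h$ whose rows are the parts in $S$ of the
last $h$ rows of $W$, and whose columns are those of $S$, each taken from its first
vertex on these rows onwards. Let $N_0$ be the set of these $h$ first vertices. Any
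set of fewer than $h$ vertices misses one of the $2h$ paths together with the strip
in which it ends. It also misses one of the first $h$ rows of $W$ and a column of
$S$. So it does not separate $A$ from $N_0$ in $G-(V(W_0)\setminus N_0)$. By Menger's
theorem this graph contains $h$ disjoint $A$-$N_0$-paths. Prolonging the columns of
$W_0$ by them gives (i). For (ii), note that a row of $W_0$ that avoids $Y$ meets a
column of $S$ that avoids $Y$.
\end{proof}

\section{Wall Theorem}
\wallThm*

\begin{proof}
Put
\[
n=m(km)^3,\quad w=50n^4,\quad r=4m(2w+1),\quad s=rw,\quad h=3r(s+1)
\]
and $\theta_0=g(4h^2)$. Let $H=G-A$, and assume that $G$ has no $k$ disjoint zero
$A$-paths. Take a wall as in Lemma~\ref{rooted} and divide it into $r$ strips of
$3(s+1)$ columns.

Each strip contains a comb. Its spine is the part of the first row $R_1$ in the
strip, and its teeth are the columns, each followed from $A$ to its last vertex on
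$R_1$. Classify the teeth by their own weight and by the weight of $R_1$ up to their
tip. As $3(s+1)>m^2(w+2)$, we can keep $w+3$ teeth from one class, and this makes the
comb uniform. For the $j$th strip, let $B_j$ be this uniform comb without its
vertices in $A$, let $N_j$ be its set of tips, and put
\[
H_j=H-(V(B_j)\setminus N_j).
\]
By Lemma~\ref{comb} there are no $n$ disjoint non-zero $N_j$-paths in $H_j$. By
Theorem~\ref{Wollan}, some $X_j\subseteq V(H_j)$ with $|X_j|\leq w$ meets all non-zero
$N_j$-paths of $H_j$. So $N_j\setminus X_j$ is contained in a maximal balanced set
$M_j$ of $H_j-X_j$.

The set $X_0=X_1\cup\dots\cup X_r$ has at most $s$ vertices. Let $R$ be the first row
after $R_1$ that avoids $X_0$. As $h\geq s+5$, at least three later rows avoid $X_0$.
In the $i$th strip choose three consecutive columns that avoid $X_0$, and let $v_i$ be
the last vertex of the middle one on $R$. Then:
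\claim{fan}{If $|Y|\leq 2$ and $v_i\notin Y$, there is a path in $H$ from $v_i$ to a
row after $R$ such that both the path and the row avoid $X_0\cup Y$ and all $B_j$.}
To see this, consider three paths from $v_i$. One continues along the middle column.
The other two follow $R$ to the two neighbouring columns and continue along these. The
three paths share only $v_i$, avoid $X_0$ and all $B_j$, and meet all rows after $R$.
One of them avoids $Y$, and so does one of the three later rows that avoid $X_0$. This
proves (\ref{fan}).

Next we show that
\claim{inM}{$v_i\in M_j$ for all $i$ and $j$.}
Otherwise, by Lemma~\ref{twoNbrs}, a set $Y\subseteq M_j$ with $|Y|\leq2$ separates
$v_i$ from $M_j$ in $H_j-X_j$. Of the $w+3$ columns that contain a vertex of $N_j$, one
avoids $X_j\cup Y$. Follow the path and the row from (\ref{fan}) to this column, and
then follow the column back to its vertex in $N_j$. This leads from $v_i$ to $M_j$
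within $H_j-X_j-Y$, a contradiction.

There are $4(2w+1)$ indices $i$ for which the weight of $R$ up to $v_i$ is the same. On
these indices draw an arc from $j$ to $i\neq j$ if $X_j$ meets $B_i$. All outdegrees
are at most $w$, so the underlying graph is $2w$-degenerate, hence
$(2w+1)$-colourable, and it has an independent set of size four. After renumbering, for
distinct $i,j\leq4$ the path $v_iRv_j$ is zero and $X_j$ avoids $B_i$. Put
\[
X=X_0\setminus V(B_1\cup\dots\cup B_4),
\]
so that $X_j\subseteq X\cup V(B_j)$ for $j\leq 4$. We claim:
\claim{four}{Every path in $H-X$ with both ends in $\{v_1,\ldots,v_4\}$ is zero.}
For $i\leq4$, let $K_i$ be the union of $B_i$ and the column through $v_i$, without its
vertex in $A$. These are disjoint connected subgraphs of $H-X$. If (\ref{four}) fails,
then by Lemma~\ref{reroute} it fails for a path $P$ that misses some $K_j$. This path
lies in $H_j-X_j$, and so does the zero subpath of $R$ with the same ends. By
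(\ref{inM}) both ends belong to the balanced set $M_j$. So the two paths have the same
weight, a contradiction.

By (\ref{four}), some maximal balanced set $M$ of $H-X$ contains $v_1,\ldots,v_4$.
Suppose that a zero $A$-path of $G-X$ avoids $M$. Its interior lies in a component $K$
of $H-X-M$, whose set $Y$ of neighbours in $M$ has size at most two by
Lemma~\ref{twoNbrs}. Thus $K=\beta(X\cup Y)$. Choose $i\leq 4$ with $v_i\notin Y$. Since
$|X\cup Y|<h$, Lemma~\ref{rooted}(ii) and (\ref{fan}) show that $v_i$ lies in $K$. This
contradicts $v_i\in M$.
\end{proof}

\section{Necessity of Theorem~\ref{mainThm}}\label{secNec}
The counterexamples are the usual labelled grids \cite{BHJ18,TY23,Ulm20}.

\begin{lemma}\label{necessity}
Suppose that $\Gamma$ violates a condition of Theorem~\ref{mainThm}. Then for every
$t\geq1$ there is a graph with no two disjoint zero $A$-paths in which every set of
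fewer than $t$ vertices is avoided by a zero $A$-path.
\end{lemma}

\begin{proof}
Take the $2t\times2t$ grid. Extend its $i$th row from the top by a new vertex $a_i$ on
the left and a new vertex $b_i$ on the right, and let $A$ consist of the new vertices.
This graph can be drawn in a disc with $a_{2t},\ldots,a_1$, the top row of the grid and
$b_1,\ldots,b_{2t}$ on the boundary in this order. Edges have weight $0$ unless stated
otherwise. Let $X$ be a set of fewer than $t$ vertices.

Suppose first that $y\neq0$ and that $2x+\ell y\neq0$ for all $\ell\in\Z$. Give weight
$x$ to the edges at the $a_i$, weight $-x-y$ to the edges at the $b_i$, and weight $y$
to the other edges of the top row. An $A$-path with both ends on one side has weight
$\pm(2x+\ell y)$ for some $\ell$, and an $A$-path from left to right that avoids the top
row has weight $-y$. So each zero $A$-path runs from left to right and meets the top
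row. By planarity, any two such paths intersect. On the other hand, $X$ avoids two
consecutive columns and a row other than the top one. Together with one edge of the top
row, these contain an $A$-path of weight $x+y+(-x-y)=0$.

Now suppose that $\Gamma$ is infinite, and choose $x_1,\ldots,x_{2t}\in\Gamma$ with
$x_i\neq\pm x_j$ for $i\neq j$. Give weight $x_i$ to the edge at $a_i$ and weight $-x_i$
to the edge at $b_{2t+1-i}$. An $A$-path is zero exactly if it joins some $a_i$ to
$b_{2t+1-i}$. Again any two such paths intersect. Finally, $X$ avoids a column and, for
some $i$, both row $i$ and row $2t+1-i$. Their union contains a zero $A$-path.
\end{proof}

\section{Sufficiency of Theorem~\ref{mainThm}}
It remains to deal with the second outcome of Theorem~\ref{wallThm}.

\subsection{Constructing zero $A$-paths}
Pushing a separation forward while keeping a structure behind it is a technique known
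from the proof of the grid theorem by Diestel, Jensen, Gorbunov and Thomassen
\cite{DJGT99}. The sets $C_v$ below are close in spirit to the important separators of
Marx \cite{Mar06}.

\begin{lemma}\label{balancedCase}
Let $\Gamma$ be finite and let $G$ be $18mk^2$-robust. If a maximal balanced set $M$ of
$G-A$ meets every zero $A$-path, then $G$ contains $k$ disjoint zero $A$-paths.
\end{lemma}

\begin{proof}
Put $H=G-A$ and $\theta=18mk^2$, and let $\varphi$ witness that $M$ is balanced. In this
proof paths have a direction. Let $P$ be a path that starts in $a\in A$ and meets $M$,
and let $u$ be its first vertex in $M$. The \emph{type} of $P$ is
$\gamma(aPu)+\varphi(u)$. As $M$ is balanced and $2\varphi=0$, we have:
\claim{types}{The weight of an $A$-path that meets $M$ is the sum of its type and the
type of its reverse.}
By (R1) there is an $x\in\Gamma$ such that no set of at most $18k^2$ vertices meets all
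zero $A$-paths of type $x$. Reversing these paths shows that the same holds for $-x$.

For $C\subseteq V(H)$, the \emph{boundary} $\partial C$ is the set of vertices of $C$
with a neighbour in $H-C$. Counting the contribution of each vertex gives the usual
inequality
\begin{equation}\label{submod}
|\partial(C\cup C')|+|\partial(C\cap C')|\leq|\partial C|+|\partial C'|.
\end{equation}
Call $C$ \emph{small} if $|\partial C|<\theta$ and some zero $A$-path avoids $C$.
Applying (R2) to the separation $(C,(V(H)\setminus C)\cup\partial C)$ yields:
\claim{leave}{Every zero $A$-path has an inner vertex outside any given small set $C$.
In particular, if it avoids $\partial C$, it avoids $C$.}
With (R1) it follows that the union of two small sets is small, provided its boundary
has fewer than $\theta$ vertices. Under the same proviso, subsets of small sets are
small. All boundaries below have at most $8k<\theta$ vertices.

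A small set $C$ is \emph{tight} if no small superset has a smaller boundary. A
\emph{stem} of $C$ is a path in $G[A\cup C]$ that meets $M$, meets $A$ exactly in its
first vertex, and meets $\partial C$ exactly in its last vertex. We prove the following
by induction on $j$.
\claim{stems}{For $j=0,\ldots,2k$ there is a tight set $C$ with $|\partial C|\leq2j$
that has $j$ disjoint stems, whose types are alternately $x$ and $-x$.}
For $j=0$ take $C=\emptyset$. Now let $C$ be given for some $j<2k$, and put
$t=|\partial C|\leq 4k-2$.

First we enlarge $C$. Let $C^+$ be a maximal small superset of $C$ with
$|\partial C^+|=t$. Suppose that a set $Y$ of fewer than $t$ vertices separates $C$ from
$\partial C^+$ in $H[C^+]$. Then $Y$ and the components of $H[C^+]-Y$ that meet $C$ form
a small superset of $C$ with boundary in $Y$, contrary to tightness. So by Menger's
theorem $H[C^+]$ contains $t$ disjoint $C$-$\partial C^+$-paths, one from each vertex of
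$\partial C$. They prolong the stems of $C$ to disjoint stems of $C^+$, and the types do
not change. Replacing $C$ by $C^+$, we may assume:
\claim{closed}{The boundary of every small proper superset of $C$ has at least $t+1$
vertices.}

For $v\in\partial C$, consider the small sets $D\supseteq C$ with $|\partial D|=t+1$ and
$v\notin\partial D$. The intersection of two of them contains all neighbours of $v$ in
$H$, so it is a proper superset of $C$. By (\ref{submod}) and (\ref{closed}), their union
is again such a set. Hence, if such sets exist, one of them contains all others, and we
call it $C_v$. Otherwise we put $C_v=\emptyset$.

The set $\partial C$, the sets $\partial C_v$ and the first vertices of the $j$ stems
make up at most $t+t(t+1)+j\leq18k^2$ vertices. Choose a zero $A$-path $P$ that avoids
them and has the type, $x$ or $-x$, that is required next. By (\ref{leave}), $P$ avoids
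$C$ and all $C_v$. In particular, it is disjoint from the stems. Let $a$ be its first
vertex and $u$ its first vertex in $M$. Let $K$ be the vertex set of the component of
$H-M$ that contains the interior of $aPu$, with $K=\emptyset$ if this interior is empty.
Let $J$ consist of $u$ and the neighbours of $K$ in $M$. By Lemma~\ref{twoNbrs} we have
$|J|\leq2$. Some zero $A$-path avoids $J$, and since it meets $M$, it avoids $K$ as well.
Thus $K\cup J$ is small, and so is
\[
C'=C\cup K\cup J,\qquad\text{where}\quad \partial C'\subseteq\partial C\cup J.
\]
As $u\notin C$, every small superset of $C'$ has at least $t+1$ boundary vertices.

If none has exactly $t+1$, then $\partial C'=\partial C\cup J$ has $t+2$ vertices and
$C'$ is tight. The old stems and $aPu$ are stems of $C'$, as required.

Otherwise let $D\supseteq C'$ be small with $|\partial D|=t+1$. Then $D$ is tight. As it
contains $u$, it lies in no $C_v$. Therefore $\partial D=\partial C\cup\{z\}$ for some
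vertex $z$, and the old stems are stems of $D$. The interior of $P$ begins in $D$ and, by
(\ref{leave}), leaves $D$. Since $z$ is the only vertex of $\partial D$ that it can use,
it leaves from $z$ and never returns. So $aPz$ contains $u$ and is a stem of $D$ of the
required type. This proves (\ref{stems}).

Now take $C$ for $j=2k$. Let $S$ be the set of last vertices of the odd-numbered stems,
which have type $x$, and let $T$ be the corresponding set for the other $k$ stems, which
have type $-x$. Suppose that a set $Y$ with $|Y|<k$ separates $S$ from $T$ in
$H'=H-(C\setminus(S\cup T))$. By (R1) and (\ref{leave}), some component $L$ of $H-C-Y$
contains the interior of a zero $A$-path. The neighbours of $L$ in $H$ lie in
$Y\cup\partial C$, and they cannot include vertices from both $S\setminus Y$ and
$T\setminus Y$. So $V(H-L)$ is a small superset of $C$ with at most
$|Y|+|\partial C|-k<|\partial C|$ boundary vertices, contrary to tightness.

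By Menger's theorem, $H'$ contains $k$ disjoint $S$-$T$-paths. Together with the stems
they form $k$ disjoint $A$-paths, and by (\ref{types}) each has weight $x+(-x)=0$.
\end{proof}

\subsection{Proof}
\mainThm*

\begin{proof}
The conditions are necessary by Lemma~\ref{necessity}. Assume that they hold, and let
$k\geq1$. Take $s$ and $\theta_0$ from Theorem~\ref{wallThm}, and put
$\theta=\max\{\theta_0,\,s+18mk^2\}$. Let $G$ be $\theta$-robust. Then
Theorem~\ref{wallThm} applies to $G$. In its second outcome $G-X$ is $18mk^2$-robust, so
Lemma~\ref{balancedCase} applies to $G-X$. In both outcomes, therefore, $G$ contains $k$
disjoint zero $A$-paths. By Lemma~\ref{reduction}, $f(k)=(3\theta+2k)k^2$ is a hitting
set function.
\end{proof}

\section{Conclusion}
The same proof gives the characterization in \cite{TY23,Ulm20} for $A$-paths of any
fixed weight $\lambda$, in which the equation of Theorem~\ref{mainThm} becomes
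$2x+\ell y=\lambda$. Read ``$A$-path of weight $\lambda$'' for ``zero $A$-path''
throughout. Use the new equation in Lemma~\ref{comb}, and use the types $x$ and
$\lambda-x$ in Lemma~\ref{balancedCase}. In Section~\ref{secNec}, add $\lambda$ to the
weights of the edges at the $b_i$, and choose distinct $x_i$ with $x_i+x_j\neq\lambda$
for $i\neq j$.

Finally, the numbers $s$ and $h$ in the proof of Theorem~\ref{wallThm} are polynomial in
$k$ and $|\Gamma|$. The function $g$ may also be taken to be a polynomial, by the grid
theorem of Chekuri and Chuzhoy \cite{CC16}; see \cite[Section~14]{KTW20} for the passage
to tangles. With this choice our hitting set function is polynomial in both $k$
and~$|\Gamma|$.

\end{document}
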